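\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmx}{Main Theorem}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Gm}{\mathbf{G}_m}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\spe}{sp}

\title[Proper $\mathbf{G}_m$-quotients]{An elementary classification of proper $\mathbf{G}_m$-quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof, over any field, that semi-sections classify the invariant open dense subsets with a proper good quotient in a normal proper $\Gm$-variety. The semi-section is obtained from Zariski's connectedness theorem, and the quotient from a computation in affine coordinates.
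\end{abstract}

\maketitle

\section{Introduction}

A basic problem about a group action is to find all invariant open subsets that have a proper quotient. For $\Gm$ acting on a normal proper variety $X$, the answer can be read off from the fixed points. It goes back to Bia\l{}ynicki-Birula and \'{S}wi\k{e}cicka \cite{BSw} over algebraically closed fields, and to Bia\l{}ynicki-Birula and Sommese \cite{BSo} and Gross \cite{Gr} for compact complex spaces. Zhang \cite{Zh} gave a proof over arbitrary fields.

Every orbit runs from one fixed point to another. A semi-section labels the fixed point components by $-1$, $0$ and $1$, compatibly with the direction of the orbits, and a section is a semi-section that does not use the label $0$. The associated subset of $X$ consists of the orbits that start at a label $\leq 0$ and end at a label $\geq 0$.

The purpose of this article is to give a simpler proof of the classification, in the generality of \cite{Zh}.

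\begin{thmx}[Theorems \ref{thm:surj} and \ref{thm:exist}, Proposition \ref{prop:inj}]
Let $\Gm$ act non-trivially on a normal proper variety $X$ over a field $k$. Passing to the semi-sectional subset (Definition \ref{def:ss}) is a bijection
\[
\{\text{semi-sections on } X\}
\xrightarrow{\ \sim\ }
\begin{Bmatrix}
\text{invariant open dense subsets of } X \\
\text{that have a proper good quotient}
\end{Bmatrix}.
\]
The quotient is geometric exactly when the semi-section is a section.
\end{thmx}

\begin{rmk}
We allow quotients to be algebraic spaces, and the quotients we construct are schemes. So the theorem holds with either convention. For the trivial action there is nothing to classify, since $X$ is the only subset on the right.
\end{rmk}

The proof in \cite{BSo} relies on a Douady space of orbit closures. The proof in \cite{Zh} relies on the existence theorem for moduli spaces of stacks \cite{AHH}, on a refined criterion for S-completeness proved with mapping stacks, and on the purity of intersection cohomology. Heinloth and Zhang \cite{HZ} treat tori of any rank, for smooth varieties with a suitable line bundle, using \cite{AHH} and equivariant cohomology. We need none of these tools. Besides Sumihiro's theorem, which is also used in \cite{Zh,HZ}, we quote only the textbook facts in \S\ref{sec:rec}. There are two key steps.

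The first concerns the main difficulty, which is to split the complement of an open subset $U$ with a proper good quotient into a lower and an upper part (Proposition \ref{prop:ends}). By Zariski's connectedness theorem, it is enough to find such a splitting in one compactification of $U$. We write down a compactification in which it follows from the inequality $|d-e|<d+e$ for positive weights $d,e$. Fixed points in $U$ need no separate treatment, and neither do the source and the sink.

The second is a description of how an orbit degenerates (Lemma \ref{lem:chain}). For a point $x$ over a valued field, the translates $t.x$ that specialize into a given invariant affine open subset are those for which $|t|$ lies in a certain interval. Comparing these intervals shows that semi-sectional subsets are open, that their quotients are proper, and that the correspondence is injective.

Several of the ideas have earlier sources. Splitting the complement and testing on chains of orbits is the plan of \cite{BSo,Gr,Zh}. Reading a degeneration from the valuations of coordinates is familiar from toric geometry and is done for projective varieties in \cite[\S2.3]{HZ}. Our compactification is a two-sided, relative form of the cut of Lerman \cite{Le} and Edidin--Graham \cite{EG}. Comparing boundaries by Zariski's theorem and gluing quotients of saturated affine subsets are standard devices. We know \cite{BSw} only through later accounts, and we claim no priority over it for any single step.

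\section{Preliminaries}

\subsection{Recollections on actions and quotients}\label{sec:rec}
Varieties are integral, separated and of finite type over $k$. Throughout, $X$ is as in the Main Theorem and $X^0 \subsetneq X$ is the closed subset of fixed points. Points take values in algebraically closed extensions of $k$, and a point lies in a subset of $X$ if its image does.

The orbit map $t \mapsto t.x$ of a point $x$ extends to $\mathbf{P}^1$. Its values $x^-$ at $0$ and $x^+$ at $\infty$ are fixed points, the \emph{limits} of $x$. An invariant open subset that contains a limit of $x$ contains $x$.

A \emph{good quotient} of an invariant open subset $U$ is an invariant affine morphism $q: U \to Y$ to an algebraic space such that $\mathscr{O}_Y=(q_*\mathscr{O}_U)^{\Gm}$. It is \emph{proper} if $Y$ is proper over $k$, and \emph{geometric} if its geometric fibers are single orbits.

A \emph{chart} is an invariant affine open subset $W=\Spec B$ of $X$. The ring $B=\bigoplus_d B_d$ is graded by weight, where $f(t.x)=t^df(x)$ for $f \in B_d$. By \emph{coordinates} on $W$ we mean finitely many homogeneous generators of $B$. A point $x \in W$ is fixed if and only if its coordinates of non-zero weight vanish. The limit $x^-$ (resp., $x^+$) lies in $W$ if and only if the coordinates of $x$ of negative (resp., positive) weight vanish. This limit is then the fixed point with the same coordinates of weight $0$ as $x$.

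We use the following results.
\begin{enumerate}
\item[(F1)] \emph{Sumihiro's theorem.} A normal variety with a $\Gm$-action is covered by invariant affine open subsets (\cite[Corollary 2]{Su1}, \cite[Corollary 3.11]{Su2}; see also \cite{Br}). So every invariant open subset of $X$ is a union of charts.
\item[(F2)] \emph{Affine quotients.} If $B$ is a finitely generated $\mathbf{Z}$-graded $k$-algebra, then $B_0$ is finitely generated. The morphism $\Spec B \to \Spec B_0$ is surjective, maps invariant closed subsets to closed subsets, and is a categorical quotient over each open subset of $\Spec B_0$. The orbit closures of two points with the same image meet \cite[Ch.~1, \S2 and Appendix 1C]{MFK}.
\item[(F3)] \emph{Valuative criteria.} Every specialization in a scheme of finite type over $k$ is realized by a DVR, and the valuative criteria for separatedness and properness need only be checked on DVRs \cite[7.1.9, 7.2.3, 7.3.8]{EGA}.
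\item[(F4)] \emph{Zariski's connectedness theorem.} A proper birational morphism from an integral algebraic space to $X$ has connected fibers. Chow's lemma \cite[IV.3.1]{Kn} reduces this to the case of a projective morphism of schemes, which is \cite[III.11.4]{Ha}.
\end{enumerate}

\subsection{Semi-sections as sign functions}
Let $X_i$, $i \in \pi_0(X^0)$, be the connected components of $X^0$. Let $<$ be the smallest transitive relation such that $X_i<X_j$ whenever some non-fixed point $x$ has $x^- \in X_i$ and $x^+ \in X_j$.

\begin{defn}[\cite{BSw}; see \cite{Zh}, Definition 4.5]\label{def:ss}
A \emph{semi-section} is a decomposition $\pi_0(X^0)=A^- \sqcup A^0 \sqcup A^+$, with no part equal to $\pi_0(X^0)$, such that $X_i<X_j$ and $j \in A^- \cup A^0$ imply $i \in A^-$. It is a \emph{section} if $A^0=\emptyset$. Its \emph{semi-sectional subset} consists of the points $x$ with $x^- \in X_i$ and $x^+ \in X_j$ for some $i \in A^- \cup A^0$ and $j \in A^0 \cup A^+$.
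\end{defn}

Give the three parts the signs $-1,0,1$. The condition need only be checked on the generators of the relation $<$. So a semi-section is the same as a locally constant, non-constant function $\eps: X^0 \to \{-1,0,1\}$ such that
\begin{equation}\label{eq:sign}
\eps(x^-)=-1 \quad \text{or} \quad \eps(x^+)=1 \qquad \text{for every non-fixed point } x.
\end{equation}
Its semi-sectional subset is
\[
X(\eps):=\{x \in X: \eps(x^-) \leq 0 \leq \eps(x^+)\}.
\]
This subset is invariant, and $X(\eps) \cap X^0=\eps^{-1}(0)$.

\section{Consequences of properness}

\subsection{Splitting the complement}
We start with what properness of the quotient says about the complement of $U$.

\begin{prop}[cf.\ \cite{BSo}, Theorem 1.4 and \cite{Zh}, Propositions 3.21 and 4.2]\label{prop:ends}
Let $U \subseteq X$ be an invariant open dense subset with a proper good quotient $q: U \to Y$. Then $X-U$ is the disjoint union of two closed subsets $Z^-$ and $Z^+$, possibly empty, such that $x^- \notin Z^+$ and $x^+ \notin Z^-$ for all $x \in U$.
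\end{prop}

\begin{proof}
\emph{Step 1. The statement holds for another compactification of $U$.} Write $q_*\mathscr{O}_U=\mathscr{B}=\bigoplus_d \mathscr{B}_d$, so that $\mathscr{B}_0=\mathscr{O}_Y$. Put
\[
\mathscr{R}:=\bigoplus_{n \geq 0} \Big(\bigoplus_{|d| \leq n} \mathscr{B}_d\Big) z^n \subseteq \mathscr{B}[z], \qquad P:=\Proj_Y \mathscr{R},
\]
where $\mathscr{R}$ is graded by $n$. This algebra is isomorphic to the weight $0$ part of $\mathscr{B}[z,zw,zw^{-1}]$, where $z$ and $w$ have weights $0$ and $-1$. It is therefore of finite type by (F2). Hence $P$ is proper over $Y$, and so over $k$. The open subset $\{z \neq 0\}$ of $P$ is $\Spec_Y \mathscr{B}=U$. Define closed subsets of $P$ by
\[
P^-:=V(z,\ \mathscr{B}_dz^d \text{ for } d>0), \qquad P^+:=V(z,\ \mathscr{B}_{-e}z^e \text{ for } e>0).
\]
They are disjoint, because their equations together generate the irrelevant ideal. For $d,e>0$ we have $|d-e|<d+e$, so $(\mathscr{B}_dz^d)(\mathscr{B}_{-e}z^e) \subseteq z\mathscr{R}$. Therefore
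\[
P-U=V(z)=P^- \sqcup P^+.
\]

Let $x \in U$, and suppose that the limit of $t.x$ in $P$ for $t \to \infty$ lies in $P^-$. It is then not in $P^+$, so some $gz^e$ does not vanish there, where $e>0$ and $g$ is a local section of $\mathscr{B}_{-e}$ at $q(x)$. Thus $1/g=z^e/(gz^e)$ is regular at this limit. But $1/g(t.x)=t^e/g(x)$ has a pole at $t=\infty$, a contradiction. Symmetrically, the limit for $t \to 0$ does not lie in $P^+$.

\emph{Step 2. Passage to $X$.} Let $\Gamma \subseteq X \times P$ be the reduced closure of the diagonal copy of $U$, with projections $\pi: \Gamma \to X$ and $\rho: \Gamma \to P$. This copy of $U$ is closed in $U \times P$ and in $X \times U$, being the graph of a morphism to a separated space. So $\pi^{-1}(U)=U=\rho^{-1}(U)$, and
\[
\pi^{-1}(X-U)=\rho^{-1}(P^-) \sqcup \rho^{-1}(P^+).
\]
The morphism $\pi$ is proper and birational. By (F4), each fiber over $X-U$ lies in just one of these two closed subsets. Their images $Z^\pm:=\pi(\rho^{-1}(P^\pm))$ are therefore disjoint and closed, with union $X-U$, and $\pi^{-1}(Z^\pm)=\rho^{-1}(P^\pm)$.

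For $x \in U$, the limit of $t.x$ in $\Gamma$ for $t \to \infty$ lies over $x^+$. By Step 1 it is not in $\rho^{-1}(P^-)$, so $x^+ \notin Z^-$. Symmetrically $x^- \notin Z^+$.
\end{proof}

\subsection{Chains of orbits}
We turn to what properness of $X$ says about degenerations. By a \emph{valued field} we mean an algebraically closed field $K \supseteq k$ with a non-trivial non-archimedean absolute value that is trivial on $k$. The group $|K^\times|$ is divisible, and dense in $(0,\infty)$. Let $\mathscr{O}_K$ be the valuation ring. Each $x \in X(K)$ extends uniquely to an $\mathscr{O}_K$-point, whose reduction we denote by $\spe(x)$.

If $R \supseteq k$ is a DVR with fraction field $L$, then an algebraic closure $K$ of $L$ can be made a valued field with $R=\mathscr{O}_K \cap L$. So by (F3) every specialization in $X$ is of the form $x \rightsquigarrow \spe(x)$.

\begin{lem}[cf.\ \cite{Zh}, Proposition 3.7 and \cite{HZ}, \S2.3]\label{lem:chain}
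Let $K$ be a valued field and $x \in X(K)$. Put $c(t):=\spe(t.x)$ for $t \in K^\times$.
\begin{enumerate}
\item If a chart $W=\Spec B$ contains $x$, and $|h(x)| \leq 1$ for all $h \in B_0$, then $W$ contains some $c(t)$.
\item There are fixed points $\spe(x^-)=p_0,p_1,\ldots,p_n=\spe(x^+)$ and numbers $0=r_0<r_1<\cdots<r_{n+1}=\infty$, with $r_1,\ldots,r_n \in |K^\times|$, such that
\begin{itemize}
\item if $r_i<|t|<r_{i+1}$, then $c(t)=p_i$;
\item if $|t|=r_i$, then $c(t)$ is not fixed, $c(t)^-=p_{i-1}$ and $c(t)^+=p_i$.
\end{itemize}
If $x$ is not fixed, then $n \geq 1$.
\end{enumerate}
\end{lem}

We call the data in (2) the \emph{chain} of $x$.

\begin{proof}
Let $W$ be a chart containing $x$, with coordinates $f_j$ of weights $d_j$. Then $c(t) \in W$ if and only if $|t^{d_j}f_j(x)| \leq 1$ for all $j$. This means that $|f_j(x)| \leq 1$ whenever $d_j=0$, and that $a \leq |t| \leq b$, where
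\[
a:=\max_{d_j<0}|f_j(x)|^{-1/d_j} \in |K^\times| \cup \{0\}, \qquad b:=\min_{d_j>0}|f_j(x)|^{-1/d_j} \in |K^\times| \cup \{\infty\}.
\]
Here an empty maximum is $0$ and an empty minimum is $\infty$. The hypothesis of (1), applied to $h=f_i^{-d_j}f_j^{d_i}$ for $d_j<0<d_i$, gives $a \leq b$. This proves (1).

Now suppose that $W$ contains some $c(t)$ and that $a<b$. For $a \leq |t| \leq b$ the coordinates of $c(t)$ are the residues of the $t^{d_j}f_j(x)$. Those of weight $0$ do not depend on $t$. Those of negative weight all vanish exactly when $|t|>a$, and those of positive weight all vanish exactly when $|t|<b$. Hence there is a fixed point $p$ such that
\begin{itemize}
\item $c(t)=p$ for $a<|t|<b$;
\item $c(t)$ is not fixed and $c(t)^+=p$ for $|t|=a$;
\item $c(t)$ is not fixed and $c(t)^-=p$ for $|t|=b$.
\end{itemize}
If $a=0$, then the coordinates of $x$ of negative weight vanish, so $x^- \in W$ and $\spe(x^-)=p$. Likewise $\spe(x^+)=p$ if $b=\infty$. If both hold, then $x$ is fixed.

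Cover $X$ by finitely many charts. A chart that contains some $c(t)$ contains $x$, so we obtain finitely many closed intervals $[a,b]$ that cover $|K^\times|$. By density, those with $a<b$ cover $(0,\infty)$. No endpoint of one of these is interior to another, because $c(t)$ is fixed in the interiors and not at the endpoints. So the distinct ones among them are consecutive intervals $[r_i,r_{i+1}]$, which proves (2).
\end{proof}

\section{Proof of Main Theorem}

\subsection{Surjectivity}
The splitting of the complement gives the semi-section directly.

\begin{thm}[\cite{Zh}, Theorem 4.9]\label{thm:surj}
Every invariant open dense subset $U \subseteq X$ with a proper good quotient $q: U \to Y$ equals $X(\eps)$ for some semi-section $\eps$.
\end{thm}

\begin{proof}
The fixed locus $U \cap X^0$ is cut out by the local sections of $q_*\mathscr{O}_U$ of non-zero weight, so $q$ embeds it as a closed subspace of $Y$. It is therefore proper, and closed in $X$. With $Z^\pm$ as in Proposition \ref{prop:ends}, we see that $X^0$ is the disjoint union of the closed subsets $Z^- \cap X^0$, $U \cap X^0$ and $Z^+ \cap X^0$. Let $\eps$ be the locally constant function with the values $-1$, $0$ and $1$ on them.

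If $x \notin U$, then the orbit closure of $x$ is connected and misses $U$. It lies in $Z^-$ or in $Z^+$, so $\eps(x^-)=\eps(x^+) \neq 0$.

If $x \in U$, then $\eps(x^-) \leq 0 \leq \eps(x^+)$ by Proposition \ref{prop:ends}. If both signs are $0$, then the orbit map sends $\mathbf{P}^1$ into a fiber of $q$. This fiber is affine, so $x$ is fixed.

These two cases show that \eqref{eq:sign} holds and that $U=X(\eps)$. Since $U$ contains a non-fixed point, $\eps$ is not constant.
\end{proof}

\subsection{Existence of the quotient}
From now on $\eps$ is a semi-section and $U:=X(\eps)$. By \eqref{eq:sign}, the signs along any chain satisfy
\begin{equation}\label{eq:mono}
\eps(p_i) \geq 0 \quad \Longrightarrow \quad \eps(p_j)=1 \text{ for all } j>i.
\end{equation}

\begin{lem}[cf.\ \cite{Zh}, Lemma 4.11]\label{lem:open}
For every closed subset $E \subseteq \eps^{-1}(0)$, the invariant subset $U_E:=\{x \in U: x^- \notin E,\ x^+ \notin E\}$ is open in $X$. Moreover $U=U_\emptyset$ is dense.
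\end{lem}

\begin{proof}
The complement of $U_E$ is the union of
\[
S:=\{x: x^- \in E \cup \eps^{-1}(1)\} \quad \text{and} \quad S':=\{x: x^+ \in E \cup \eps^{-1}(-1)\}.
\]
By symmetry it suffices to show that $S$ is closed. The subset $F:=E \cup \eps^{-1}(1)$ is closed. For each chart $W$, the description of limits in coordinates shows that $\{x: x^- \in F \cap W\}$ is a closed subset of $W$. So $S$ is constructible, and it remains to check that it is stable under specialization.

Let $x \in S$ be a point over a valued field. Then $p_0=\spe(x^-)$ lies in $F$, so all $p_i$ lie in $F$ by \eqref{eq:mono}. As $\spe(x)^-=c(1)^-$ is one of the $p_i$, we get $\spe(x) \in S$.

For $E=\emptyset$, neither $S$ nor $S'$ contains $X^0$, because $\eps$ is not constant. Since $X$ is irreducible, $U$ is not empty.
\end{proof}

Call a chart $W \subseteq U$ \emph{saturated} if, for every $x \in W$, each limit of $x$ that lies in $U$ lies in $W$.

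\begin{lem}\label{lem:sat}
The saturated charts cover $U$.
\end{lem}

\begin{proof}
The points of $U$ with no limit in $U$ form the invariant open subset $U_{\eps^{-1}(0)}$. It is a union of charts, and these are saturated. Any other point of $U$ has a limit $p \in U$ and lies in every chart containing $p$. So it suffices to find a saturated chart around a fixed point $p \in U$.

Take a chart $W \subseteq U$ containing $p$, and put $E:=\eps^{-1}(0)-W$. By Lemma \ref{lem:open}, $W-U_E$ is an invariant closed subset of $W$, and it does not contain $p$. So some homogeneous function $f$ on $W$ vanishes on it but not at $p$. As $p$ is fixed, $f$ has weight $0$. If $x \in W_f$ has a limit $x' \in U$, then $x' \in W$ because $x \in U_E$, and $f(x')=f(x) \neq 0$. Thus $W_f$ is saturated.
\end{proof}

\begin{lem}[cf.\ \cite{Zh}, Theorem 3.17]\label{lem:cross}
Let $K$ be a valued field and $x \in U(K)$. There is a $t_0 \in K^\times$ such that $c(t_0)$ lies in $U$, and in every saturated chart that contains some $c(t)$.
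\end{lem}

\begin{proof}
Since $\eps$ is locally constant, $\eps(p_0)=\eps(x^-) \leq 0 \leq \eps(x^+)=\eps(p_n)$. By \eqref{eq:mono} there are two cases.

If some $p_i$ has sign $0$, then the earlier signs are $-1$ and the later ones are $1$. So $c(t) \in U$ exactly for $r_i \leq |t| \leq r_{i+1}$, and all these points have $p_i$ as a limit. Choose $t_0$ with $c(t_0)=p_i$.

Otherwise there is an $i \geq 1$ such that $p_0,\ldots,p_{i-1}$ have sign $-1$ and $p_i,\ldots,p_n$ have sign $1$. So $c(t) \in U$ exactly for $|t|=r_i$. These points lie in one orbit, because these $t$ differ by units of $\mathscr{O}_K$. Choose $t_0$ with $|t_0|=r_i$.
\end{proof}

\begin{thm}[\cite{Zh}, Theorem 4.12]\label{thm:exist}
The subset $U=X(\eps)$ is invariant, open and dense, and it has a good quotient that is a proper scheme.
\end{thm}

\begin{proof}
By Lemma \ref{lem:open} only the last assertion remains. For a saturated chart $W=\Spec B$, let $q_W: W \to Y_W:=\Spec B_0$ be the affine quotient.

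\emph{Gluing.} Let $W'$ be another saturated chart, and put $C:=W-W'$. By (F2), $q_W(C)$ is closed, and if $q_W(x) \in q_W(C)$, then one of $x,x^-,x^+$ lies in $C$. As $W'$ is saturated, this forces $x \in C$. Hence
\[
W \cap W'=q_W^{-1}(Y_W-q_W(C)).
\]
So $Y_W-q_W(C)$ is a categorical quotient of $W \cap W'$, and is canonically isomorphic to the corresponding open subset of $Y_{W'}$. By uniqueness, these isomorphisms satisfy the cocycle condition. In view of Lemma \ref{lem:sat}, the $q_W$ glue to a surjective morphism $q: U \to Y$ with $q^{-1}(Y_W)=W$. It is a good quotient, and $Y$ is a scheme of finite type over $k$.

\emph{Properness.} Let $R \supseteq k$ be a DVR with fraction field $L$, and let $y \in Y(L)$. By (F3) we must show that $y$ extends uniquely to $R$. Let $K$ be an algebraic closure of $L$, valued so that $R=\mathscr{O}_K \cap L$. Lift $y$ to $x \in U(K)$, and take $t_0$ as in Lemma \ref{lem:cross}.

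Choose a saturated chart $W=\Spec B$ containing $c(t_0)$. Then $t_0.x \in W(\mathscr{O}_K)$, so $y \in Y_W$ and $h(y)=h(t_0.x) \in \mathscr{O}_K \cap L=R$ for all $h \in B_0$. Thus $y$ extends to an $R$-point of $Y_W$.

Any other extension factors through $Y_{W'}$ for some saturated chart $W'$. Then $x \in W'$, and $W'$ contains some $c(t)$ by Lemma \ref{lem:chain} (1). Hence $W'$ contains $c(t_0)$. The first extension sends the closed point to $q(c(t_0))$, so it also factors through $Y_{W'}$. As $Y_{W'}$ is affine, the two extensions agree.
\end{proof}

\subsection{Injectivity}
It remains to recover $\eps$ from $U$ and to identify the geometric quotients.

\begin{prop}[cf.\ \cite{Zh}, Lemma 4.13]\label{prop:inj}
The subset $U=X(\eps)$ determines $\eps$. Its good quotient is geometric if and only if $\eps$ is a section.
\end{prop}

\begin{proof}
Every point of $X^0$ is a specialization of the generic point of $X$. So it is represented by $p=\spe(x)=c(1)$ for some valued field $K$ and some non-fixed $x \in U(K)$. Being fixed, $p$ is one of the $p_i$ in the chain of $x$.

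If $p \in U$, then $\eps(p)=0$. If $p \notin U$, choose any $t$ with $c(t) \in U$, which is possible by Lemma \ref{lem:cross}. Then $|t| \neq 1$, and the signs do not decrease along the chain by \eqref{eq:mono}. If $|t|>1$, we get $\eps(p) \leq \eps(c(t)^-) \leq 0$, so $\eps(p)=-1$. If $|t|<1$, we get $\eps(p)=1$ in the same way. The choices of $x$ and $t$ refer only to $U$, so $U$ determines $\eps$.

If $\eps$ is a section, then no point of $U$ has a limit in $U$. All orbits in $U$ are then closed, so the quotient is geometric by (F2). If $\eps$ is not a section, we can take $p \in U$ above. The chain of $x$ has $n \geq 1$, so $p$ is a limit of a non-fixed point. That point lies in $U$ and in the same fiber as $p$, so the quotient is not geometric.
\end{proof}

Theorem \ref{thm:exist} shows that the map in the Main Theorem is well defined. It is surjective by Theorem \ref{thm:surj}, and Proposition \ref{prop:inj} gives its injectivity and the assertion on sections. \hfill $\square$

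\end{document}
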